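\documentclass{amsart}

\usepackage{amsmath,amssymb}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\kk{{\Bbbk}}
\def\e{{\epsilon}}
\def\Xbar{{\overline{X}}}
\def\Kbar{{\overline{K}}}
\def\vv{{\vec{\mathsf v}}}
\def\ww{{\vec{\mathsf w}}}
\def\blank{\phantom{x}}

\newcommand\ad{\operatorname{ad}}
\newcommand\Der{\operatorname{Der}}
\newcommand\Gal{\operatorname{Gal}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Boundary Loops and the Hodge Theory of the Goldman Bracket}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Hain's theorem that the completed Goldman bracket of a smooth complex curve, and the Kawazumi--Kuno action on paths between tangential base points, are morphisms of mixed Hodge structure after a Tate twist. The action is recovered from the completed path algebra by solving one linear equation, which involves only the logarithm of the boundary loops. The theorem follows because this logarithm has type $(-1,-1)$.
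\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an oriented surface and let $\lambda(X)$ be the set of its loops, taken up to free homotopy. The Goldman bracket \cite{goldman} on the vector space $\Q\lambda(X)$ is obtained by splicing two loops at each point where they cross and adding the results with signs. It extends to the $I$-adic completion $\Q\lambda(X)^\wedge$, by work of Kawazumi and Kuno \cite{kk:groupoid}.

Now let $X=\Xbar-\Sigma$, where $\Xbar$ is a compact connected Riemann surface and $\Sigma$ is a finite, possibly empty, set of {\em cusps}. Then $\Q\lambda(X)^\wedge$ inherits a pro-mixed Hodge structure (pro-MHS) from the completed group algebra $\Q\pi_1(X,x)^\wedge$. The four results that follow are due to Hain \cite{hain:goldman} and are numbered as in his paper. Our purpose is to give them a simpler proof.

\begin{bigtheorem}
\label{thm:free}
For every such curve $X$, the completed Goldman bracket is a morphism of pro-MHS
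$$
\{\blank,\blank\} : \Q\lambda(X)^\wedge \otimes \Q\lambda(X)^\wedge
\to \Q\lambda(X)^\wedge\otimes \Q(1).
$$
\end{bigtheorem}

Splicing loops into paths defines the Kawazumi--Kuno action $\kappa$, or {\em KK-action} \cite{kk:log}. On a curve, the natural end points for the paths are non-zero tangent vectors at the cusps. For two such vectors $\vv$ and $\ww$, the completed span $\Q\pi(X;\vv,\ww)^\wedge$ of the homotopy classes of paths from $\vv$ to $\ww$ carries a limit pro-MHS. The main result is the following refinement of Theorem~\ref{thm:free}.

\begin{bigtheorem}
\label{thm:action}
For all non-zero tangent vectors $\vv$ and $\ww$ at cusps of $X$, equal or not, the KK-action is a morphism of pro-MHS
$$
\kappa : \Q\lambda(X)^\wedge \otimes \Q\pi(X;\vv,\ww)^\wedge
\to \Q\pi(X;\vv,\ww)^\wedge\otimes \Q(1).
$$
\end{bigtheorem}

\begin{bigcorollary}
\label{cor:der}
The adjoint $\Q\lambda(X)^\wedge\otimes \Q(-1) \to \Der \Q\pi_1(X,\vv)^\wedge$ of $\kappa$ is a morphism of pro-MHS.
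\end{bigcorollary}

There is also a version for ordinary base points.

\begin{bigtheorem}
\label{thm:naive}
For all $x_0,x_1\in X$, the KK-action is a morphism of pro-MHS
$$
\kappa : \Q\lambda(X-\{x_0,x_1\})^\wedge\otimes \Q\pi(X;x_0,x_1)^\wedge
\to \Q\pi(X;x_0,x_1)^\wedge\otimes\Q(1).
$$
\end{bigtheorem}

The proofs rest on a description of $\kappa$ in which intersections do not appear. Take one tangent vector at each cusp. Let $A$ be the completed algebra of paths between these vectors, and let $\theta\in A$ be the sum of the logarithms of the loops about the cusps. Introduce a symbol $t$. We show that for each based loop $a$ there is exactly one derivation $D$ of $A$, with values in the expressions linear in $t$, such that
\begin{equation}
\label{eqn:moment}
D\theta = at-ta,
\end{equation}
and that setting $t=1$ turns $D$ into the KK-action of $a$. Hence an automorphism of $A$ that fixes the base points and rescales $\theta$ also rescales $\kappa$. The torus that defines Deligne's bigrading of a mixed Hodge structure acts on $A$ by such automorphisms, and this gives the theorems.

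\subsection{Earlier work}

Hain \cite{hain:goldman} factors $\kappa$ through homology with local coefficients, develops a de~Rham theory for the factors, and uses Poincar\'e duality for admissible variations of MHS. This yields Theorems~\ref{thm:free} and \ref{thm:naive}. He reaches Theorem~\ref{thm:action} by letting the base points run into the cusps and proving a splitting theorem for the resulting limit MHS. None of these steps is used here. From Hodge theory we need only the basic properties of the mixed Hodge structures that occur in the statements.

Closer to our argument is the formality theorem, which says that every special expansion of the fundamental group identifies the Goldman bracket with its associated graded. It is due to Kawazumi and Kuno \cite{kk:log,kk:johnson} and to Massuyeau and Turaev \cite{mt:fox}, and Naef \cite{naef} gave a proof using moment maps. See \cite[Thm.~1.1]{akkn2} for the general statement and its history. Hodge theory supplies special expansions, so formality offers a second route to Theorem~\ref{thm:free}. The proofs in \cite{mt:fox} and \cite{naef} rest on the principle that an intersection pairing is determined by its values on the boundary loop, and we borrow that principle from them. Equation (\ref{eqn:moment}) is a form of the non-commutative moment map equation of \cite{cbeg,vdb}. Invariance of the intersection pairing under suitable unipotent Hopf automorphisms that preserve the boundary also occurs in the work of Alekseev, Kawazumi, Kuno and Naef \cite{akkn,akkn2}.

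Those authors compare the topological pairing with an explicit graded model. The simplification here is to compare $\kappa$ only with its own transform under an automorphism. There is then no expansion to construct and no model to compute. Because we work with one derivation at a time, we need neither the coproduct nor the calculus of Fox pairings or double brackets. Because we work with the whole path algebra, paths between different cusps are handled together with loops. What remains is two elementary lemmas, both proved in full.

\subsection{Outline}

Section~\ref{sec:notation} fixes notation. The description of $\kappa$ is established in Section~\ref{sec:derivations}, which contains no Hodge theory. Section~\ref{sec:hodge} states the standard facts that we quote, and Section~\ref{sec:proofs} deduces the results above. We do not revisit the applications and variants treated in the last two sections of \cite{hain:goldman}.

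\section{Notation and Conventions}
\label{sec:notation}

Throughout, $\kk$ is a field of characteristic zero. Paths are multiplied from left to right, and $\pi(S;v,w)$ is the set of homotopy classes of paths in $S$ from $v$ to $w$. The powers of the augmentation ideal of $\kk\pi_1(S,v)$ induce filtrations $I^\bullet$ of $\kk\pi(S;v,w)$ and $\kk\lambda(S)$, and ${}^\wedge$ denotes completion. Tensor products and extensions of scalars of complete spaces are completed. Forgetting the base point gives a surjection
$$
\kk\pi_1(S,v)^\wedge \to \kk\lambda(S)^\wedge,\qquad a\mapsto |a|,
$$
whose kernel is the closed span of the commutators $[x,y]=xy-yx$.

Let $S$ be a compact connected oriented surface and let $v,w\in\partial S$. A point $p$ on a path $\gamma$ cuts it into an initial part $\gamma'_p$ and a final part $\gamma''_p$. If $\gamma$ runs from $v$ to $w$ and is transverse to a loop $\alpha$ in the interior of $S$, then by definition
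\begin{equation}
\label{eqn:kappa}
\kappa(\alpha\otimes\gamma) = \sum_{p} \e_p(\alpha,\gamma)\,\gamma'_p\,\alpha_p\,\gamma''_p .
\end{equation}
Here $p$ runs over the crossings, $\e_p(\alpha,\gamma)=\pm1$ is the sign of the crossing, and $\alpha_p$ is $\alpha$ based at $p$. The same formula defines the action in Theorem~\ref{thm:naive}. When $v=w$, the Goldman bracket is given by
\begin{equation}
\label{eqn:goldman}
\{\alpha,|\gamma|\} = |\kappa(\alpha\otimes\gamma)|.
\end{equation}
These operations are extended to the completions by continuity.

Write $\sigma_v\in\pi_1(S,v)$ for the boundary circle through $v$, directed so that the inward normal followed by the tangent is a positive frame.

A curve $X=\Xbar-\Sigma$ is the interior of the compact surface $S$ obtained by replacing each cusp with its circle of tangent directions. A non-zero tangent vector $\vv$ at a cusp determines a point of $\partial S$, and paths in $X$ that begin or end at $\vv$ are by definition paths in $S$ that begin or end at this point. The loop $\sigma_\vv$ goes counterclockwise about the cusp.

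\section{Derivations and the KK-Action}
\label{sec:derivations}

\subsection{The path algebra}

Let $S$ be a compact connected oriented surface of genus $g$ with $n+1\ge 1$ boundary circles. Choose points $v_0,\dots,v_n$, one on each circle, and set
$$
A = \bigoplus_{j,k=0}^n \kk\pi(S;v_j,v_k)^\wedge .
$$
This is an algebra in which paths that cannot be composed have product zero. The constant paths $e_j$ are orthogonal idempotents with sum $1$, and $e_0Ae_0=\kk\pi_1(S,v_0)^\wedge$. Write $\sigma_j=\sigma_{v_j}$ and set
$$
\sigma = \sum_{j=0}^n \sigma_j, \qquad \theta = \log\sigma = \sum_{j=0}^n \log\sigma_j .
$$

Let $M$ be the $A$-bimodule $Ae_0\otimes_\kk e_0A$ and put $t=e_0\otimes e_0$, so that $x\otimes y=xty$. It is complete and separated for the filtration by the closed sub-bimodules $M_r$ spanned by the $I^i\,t\,I^j$ with $i+j=r$. ``Setting $t=1$'' is the bimodule map
$$
\mu : M \to A,\qquad xty\mapsto xy .
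$$
By a {\em derivation} we mean a continuous linear map $D:A\to M$ that satisfies $D(xy)=(Dx)y+x(Dy)$ and vanishes on each $e_j$.

\begin{theorem}
\label{thm:char}
For each $a\in e_0Ae_0$ there is a unique derivation $D_a$ such that $D_a\theta=[a,t]$. For all $x\in A$ we have $\kappa(|a|\otimes x)=\mu(D_a x)$.
\end{theorem}

\subsection{Uniqueness}

We prove uniqueness in a filtered form, which will also let us pass to completions.

\begin{lemma}
\label{lem:unique}
If $D$ is a derivation and $D\theta\in M_{r+1}$, then $D(A)\subseteq M_r$.
\end{lemma}

\begin{proof}
By induction, it suffices to show that if $D(A)\subseteq M_d$ and $D\theta\in M_{d+2}$, then $D(A)\subseteq M_{d+1}$. All congruences below are modulo $M_{d+2}$. Since $\sigma_k=e_k\exp\theta$, we have $D\sigma_k\equiv 0$ for $0\le k\le n$.

Take a standard system of loops $\alpha_i,\beta_i$ at $v_0$ ($1\le i\le g$) and paths $\delta_k$ from $v_0$ to $v_k$ ($1\le k\le n$). Thus $\pi_1(S,v_0)$ is free on the $\alpha_i$, $\beta_i$ and $\gamma_k:=\delta_k\sigma_k\delta_k^{-1}$, and
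\begin{equation}
\label{eqn:reln}
\sigma_0^{-1} = \prod_{i=1}^g \big(\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\big)\prod_{k=1}^n\gamma_k .
\end{equation}
So $e_0Ae_0$ is the algebra of non-commutative power series in the {\em letters} $x_i=\alpha_i-e_0$, $y_i=\beta_i-e_0$ and $z_k=\gamma_k-e_0$. Elements of $e_0Me_0$ are series in words made of these letters and a single $t$. The degree of such a word is its number of letters, not counting $t$.

Put $u_k=(D\delta_k)\delta_k^{-1}$. Since $\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}=e_0+[x_i,y_i]\alpha_i^{-1}\beta_i^{-1}$ and $D\sigma_k\equiv0$, we have
$$
D\big(\alpha_i\beta_i\alpha_i^{-1}\beta_i^{-1}\big)\equiv [x_i,Dy_i]-[y_i,Dx_i]
\quad\text{and}\quad
D\gamma_k\equiv -[z_k,u_k].
$$
These elements lie in $M_{d+1}$, and each factor of (\ref{eqn:reln}) lies in $e_0+I$. Applying $D$ to (\ref{eqn:reln}) therefore shows that their sum is congruent to $0$. In degree $d+1$ this says
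\begin{equation}
\label{eqn:words}
\sum_{\text{letters } s} (s f_s - f_s s)=0,
\end{equation}
where $f_{x_i}$, $f_{y_i}$, $f_{z_k}$ are the degree $d$ parts of $Dy_i$, $-Dx_i$, $-u_k$.

Suppose that the $f_s$ are not all zero. Among the words that occur in them, choose one with $t$ as far to the right as possible, say the word $w$ in $f_s$. Then $sw$ occurs in $sf_s$. It does not occur in $s'f_{s'}$ for $s'\neq s$, because of its first letter. It does not occur in any $f_{s'}s'$, because of the position of $t$. This contradicts (\ref{eqn:words}).

So $D$ maps all the $\alpha_i$, $\beta_i$, $\delta_k$ and $\sigma_k$ into $M_{d+1}$. These paths generate the fundamental groupoid on $\{v_0,\dots,v_n\}$, and hence $D(A)\subseteq M_{d+1}$.
\end{proof}

The argument applied to (\ref{eqn:words}) appears, for a single letter, in \cite[\S2.2]{akkn}.

\subsection{Existence}

The derivation is found by using $t$ to mark the base point of $\alpha$ in formula (\ref{eqn:kappa}).

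\begin{lemma}
\label{lem:exist}
For each $\alpha\in\pi_1(S,v_0)$ there is a derivation $D$ such that $D\theta=[\alpha,t]$ and $\mu(Dx)=\kappa(|\alpha|\otimes x)$ for all $x\in A$.
\end{lemma}

\begin{proof}
Let $v'$ be a point shortly after $v_0$ on $\sigma_0$. Use the short arc between them to regard paths that begin or end at $v'$ as beginning or ending at $v_0$. Represent $\alpha$ by an immersed loop at $v'$ that meets $\partial S$ only at its two ends, and does so transversally. The inclusion $S-\{v'\}\hookrightarrow S$ is a homotopy equivalence, so all other paths and homotopies may be taken to avoid $v'$. For a path $\gamma$ from $v_j$ to $v_k$ transverse to $\alpha$, set
\begin{equation}
\label{eqn:E}
E\gamma = \sum_p \e_p(\alpha,\gamma)\,\gamma'_p\alpha''_p\; t\; \alpha'_p\gamma''_p \ \in M.
\end{equation}
This depends only on the homotopy class of $\gamma$. Indeed, during a homotopy transverse to $\alpha$ the crossings sweep out a compact oriented $1$-manifold. Its boundary is the difference between the final and the initial signed crossings, and the term $\gamma'_p\alpha''_p\,t\,\alpha'_p\gamma''_p$ is constant on each of its components.

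The crossings of a product of two paths are those of its two factors, so $E$ satisfies the Leibniz rule. It follows that $E(I^{r+1})\subseteq M_r$, so $E$ extends to a derivation $A\to M$. Since $\alpha''_p\alpha'_p=\alpha_p$, we have $\mu(Ex)=\kappa(|\alpha|\otimes x)$.

For $k\neq0$ the loop $\sigma_k$ misses $\alpha$. Represent $\sigma_0$ by the boundary circle with a small detour around $v'$. It crosses $\alpha$ twice. The outgoing end of $\alpha$ contributes $\alpha t\sigma_0$ and the incoming end contributes $-t\alpha\sigma_0$. Thus $E\sigma=[\alpha,t]\sigma$, and the formula for the derivative of an exponential gives
$$
\frac{\exp(\ad\theta)-1}{\ad\theta}\,(E\theta) = (E\sigma)\sigma^{-1} = [\alpha,t].
$$
Define the power series $h$ by $z/(\exp z-1)=1+zh(z)$. Then
$$
E\theta=[\alpha,t]+[\theta,m],\quad\text{where } m=h(\ad\theta)[\alpha,t]\in e_0Me_0 .
$$
Since $\mu$ is a bimodule map that kills $[\alpha,t]$, it kills $m$. So the derivation $Dx=Ex-[x,m]$ has both of the required properties.
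\end{proof}

The sum (\ref{eqn:E}) is the intersection pairing of based paths of \cite[\S3.2]{kk:intersections} and \cite[\S7]{mt:poisson}, which goes back to Turaev \cite{turaev}. A correction by the Bernoulli series also occurs in \cite{mt:fox}.

\begin{proof}[Proof of Theorem~\ref{thm:char}]
By Lemma~\ref{lem:unique}, a derivation that kills $\theta$ is zero. This gives uniqueness. Lemma~\ref{lem:exist} and linearity give the remaining assertions when $a\in\kk\pi_1(S,v_0)$. If such an $a$ lies in $I^{r+1}$, then $[a,t]\in M_{r+1}$, so $D_a(A)\subseteq M_r$ by Lemma~\ref{lem:unique}. Hence $a\mapsto D_a$ extends by continuity to $e_0Ae_0$, and both identities persist.
\end{proof}

\subsection{Equivariance}

\begin{corollary}
\label{cor:equivariance}
Let $\phi$ be an automorphism of the topological $\kk$-algebra $A$ that fixes each $e_j$ and satisfies $\phi\theta=c\,\theta$ with $c\in\kk^\times$. Then
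$$
\kappa\big(|\phi a|\otimes\phi x\big)=c\,\phi\big(\kappa(|a|\otimes x)\big)
$$
for all $a\in e_0Ae_0$ and $x\in A$.
\end{corollary}

\begin{proof}
Let $\phi$ act on $M$ by $\phi\otimes\phi$. This action fixes $t$ and commutes with $\mu$. The derivation $c\,\phi\circ D_a\circ\phi^{-1}$ takes $\theta$ to $\phi[a,t]=[\phi a,t]$, so it equals $D_{\phi a}$. Evaluate both on $\phi x$ and apply $\mu$.
\end{proof}

\section{Hodge Theory Background}
\label{sec:hodge}

The facts in this section are standard, and none of them concerns intersections of loops.

\subsection{Deligne's bigrading}

Every MHS $V$ has a bigrading $V_\C=\bigoplus V^{p,q}$ such that
$$
W_mV_\C=\bigoplus_{p+q\le m}V^{p,q}\quad\text{and}\quad F^rV_\C=\bigoplus_{p\ge r}V^{p,q},
$$
which is preserved by morphisms and is compatible with tensor products. See \cite[\S1.2]{deligne:hodge2} and \cite[Thm.~2.13]{cks}. Let $\tau=(\tau_1,\tau_2)$ in $T:=\C^\times\times\C^\times$ act on $V^{p,q}$ by $\tau_1^p\tau_2^q$. Then a $\Q$-linear map between MHS is a morphism if and only if its complexification commutes with $T$.

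The torus acts on $\Q(1)$ by the character $c(\tau)=(\tau_1\tau_2)^{-1}$. So a $\Q$-linear map $b:V'\otimes V''\to V$ defines a morphism $V'\otimes V''\to V\otimes\Q(1)$ if and only if
\begin{equation}
\label{eqn:criterion}
b(\tau x\otimes\tau y)=c(\tau)\,\tau\big(b(x\otimes y)\big)
\quad\text{for all }\tau\in T,\ x\in V'_\C,\ y\in V''_\C .
\end{equation}
Passing to inverse limits, the same holds for continuous maps of pro-MHS.

\subsection{Mixed Hodge structures on path torsors}

Let $X=\Xbar-\Sigma$ be a curve. A {\em base point} of $X$ is either a point of $X$ or a non-zero tangent vector at a cusp. For base points $a$ and $b$, write $P_X(a,b)=\Q\pi(X;a,b)^\wedge$.

For each $r$, the spaces $P_X(x,y)/I^r$ with $x,y\in X$ form a unipotent admissible variation of MHS over $X\times X$. Constant paths, path multiplication and maps of curves induce morphisms of these variations \cite{hain:dht,hain-zucker}. The pro-MHS at tangential base points are by definition the limits of these variations; see also \cite[\S15]{deligne:p1}. We use the following properties.

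\begin{theorem}[Hain, Hain--Zucker]
\label{thm:paths}
The pro-MHS $P_X(a,b)$ satisfy:
\begin{enumerate}
\item\label{item:product} The units $\Q(0)\to P_X(a,a)$ and the products $P_X(a,b)\otimes P_X(b,b')\to P_X(a,b')$ are morphisms.

\item\label{item:natural} If $U\subseteq X$ is Zariski open and $a,b$ are base points of $U$, then $P_U(a,b)\to P_X(a,b)$ is a morphism. On the right, a tangent vector at a point of $X$ is replaced by that point.

\item\label{item:log} For each tangential base point $\vv$, the map $\Q(1)\to P_X(\vv,\vv)$ that takes the generator to $\log\sigma_\vv$ is a morphism.

\item\label{item:orbit} Let $\vv$ and $\ww$ be tangent vectors at the same cusp and let $\delta$ be a path from $\vv$ to $\ww$ in its boundary circle. For some $z\in\C$, right multiplication by $\exp(z\log\sigma_\vv)\,\delta$ is an isomorphism $P_X(\vv,\vv)_\C\to P_X(\vv,\ww)_\C$ that identifies the Hodge filtrations and the weight filtrations.
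\end{enumerate}
\end{theorem}

For tangential base points these are instances of general properties of limit MHS \cite{steenbrink-zucker,hain-zucker}. The first two hold because a morphism of variations induces a morphism of limits. For the last two, note that the logarithm $N$ of the local monodromy in the second variable is right multiplication by $\log\sigma_\vv$. Then (\ref{item:log}) is the fact that $N$ has type $(-1,-1)$, applied to the unit. Property (\ref{item:orbit}) is the fact that rescaling the tangent vector moves the limit Hodge filtration by $\exp(zN)$ and leaves the weight filtration unchanged.

By (\ref{item:product}), the closed span of the commutators in $P_X(a,a)$ is a sub-pro-MHS. The pro-MHS on $\Q\lambda(X)^\wedge$ is the quotient, so that $\tau|x|=|\tau x|$. It is the same for all base points, tangential or not. Indeed, if $\gamma$ is a path from $b$ to $a$, then (\ref{item:product}) gives $|\tau(\gamma x\gamma^{-1})|=|\tau(\gamma)\tau(x)\tau(\gamma)^{-1}|=|\tau x|$, and the action of $T$ determines both filtrations.

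\section{Proofs of Theorems~\ref{thm:free}, \ref{thm:action} and \ref{thm:naive}}
\label{sec:proofs}

Numbered properties refer to Theorem~\ref{thm:paths}.

\subsection{Proof of Theorem~\ref{thm:action} and Corollary~\ref{cor:der}}

Suppose first that $\vv=\ww$, or that $\vv$ and $\ww$ lie at different cusps. Extend $\{\vv,\ww\}$ to a system of base points, one at each cusp, with $v_0=\vv$. Form the path algebra $A$ with $\kk=\C$. By (\ref{item:product}), each $\tau\in T$ acts on $A$ as an automorphism of topological algebras that fixes every $e_j$. By (\ref{item:log}), $\tau\theta=c(\tau)\theta$. Corollary~\ref{cor:equivariance} now says exactly that $\kappa$ satisfies (\ref{eqn:criterion}).

Next suppose that $\vv$ and $\ww$ are different vectors at the same cusp. The element $\rho=\exp(z\log\sigma_\vv)\,\delta$ in (\ref{item:orbit}) is a limit of linear combinations of paths in the boundary. Such paths miss all loops in $X$, so $\kappa(\alpha\otimes x\rho)=\kappa(\alpha\otimes x)\rho$. By (\ref{item:orbit}) and the case $\vv=\ww$, the map in Theorem~\ref{thm:action} preserves the Hodge and weight filtrations. As it is defined over $\Q$, it is a morphism.

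Corollary~\ref{cor:der} follows from the case $\vv=\ww$ by adjunction. \qed

\subsection{Proof of Theorem~\ref{thm:free}}

The identity (\ref{eqn:criterion}) passes from a pairing to any quotient of it by surjective morphisms of pro-MHS. If $X$ has a cusp, then (\ref{eqn:goldman}) exhibits the bracket as such a quotient of the action on $P_X(\vv,\vv)$, so the result follows from Theorem~\ref{thm:action}. If $X$ is compact, remove a point to obtain a curve $U$. The map $\Q\lambda(U)^\wedge\to\Q\lambda(X)^\wedge$ is surjective, preserves brackets, and is a morphism by (\ref{item:natural}). So the result for $U$ implies the result for $X$. \qed

\subsection{Proof of Theorem~\ref{thm:naive}}

Let $U=X-\{x_0,x_1\}$ and choose non-zero tangent vectors $\vv$ at $x_0$ and $\ww$ at $x_1$. The map $P_U(\vv,\ww)\to P_X(x_0,x_1)$ is surjective and is a morphism by (\ref{item:natural}). It commutes with the actions of $\Q\lambda(U)^\wedge$, since both are given by (\ref{eqn:kappa}). So the result follows from Theorem~\ref{thm:action} for $U$, again by passing to the quotient. \qed

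\begin{remark}
Corollary~\ref{cor:equivariance} applies equally to Galois actions. Suppose that $\Xbar$, each cusp, and the tangent vectors $v_0,\dots,v_n$ are defined over a subfield $K$ of $\C$, and take $\kk=\Q_\ell$. Then $\Gal(\Kbar/K)$ acts on $A$, fixes each $e_j$, and multiplies $\theta$ by the cyclotomic character \cite[\S15]{deligne:p1}. So the KK-action and the Goldman bracket, with their targets twisted by $\Q_\ell(1)$, are Galois equivariant. For such curves this is the $\ell$-adic statement anticipated in \cite[\S1.2]{hain:goldman}.
\end{remark}

\end{document}
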